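\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}

\title{Asymptotically optimal detection of genuine multilevel multipartite
entanglement with two local measurement settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two-setting witnesses for high-dimensional GHZ states are usually built on
mutually unbiased bases, which cannot tolerate more than $50\%$ white noise. We
construct witnesses from two biased bases, made of Fourier transforms on
overlapping blocks of levels. For any fixed number $N$ of parties, they certify
that the dimension of genuine multipartite entanglement exceeds $q$ up to the
noise level at which this ceases to be true, with a relative error
$O(q^{-1/(N+1)})$ that is uniform in the local dimension $d$. For genuine
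$d$-level entanglement, the tolerance tends to $1/4$ for three parties and to $1$
for more, whereas earlier two-setting witnesses give $O(1/d)$. Four settings make
the error uniform in $N$ as well. For ordinary genuine entanglement, we show that
three settings are asymptotically optimal in $N$, and we find the exact limit of
two settings for two parties.
\end{abstract}

\maketitle

\textit{Introduction.---} Genuine multipartite entanglement (GME) is commonly
verified with entanglement witnesses (EW) that need few local measurement
settings. Two settings suffice for qubit Greenberger-Horne-Zeilinger (GHZ) states
\cite{toth}. Li \textit{et al.} \cite{li06} asked for a general multilevel method.
They gave a two-setting EW for the four-level tripartite GHZ state, which
tolerates a white-noise fraction $p<0.368$. Later work treats $N$ parties with $d$
levels and also certifies how many levels are entangled, the GME dimension
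\cite{li10,spengler,cobucci}. The strongest general two-setting formula known to
us is that of Cobucci and Tavakoli \cite{cobucci}, who also improve on it
numerically for small systems. It certifies a GME dimension above $q$ when
\begin{equation}
p<\frac{d^{N-2}(d-q)}{d^{N-2}(2d-1)-1}. \label{old}
\end{equation}
This never exceeds $1/2$, and it is about $1/(2d)$ for genuine $d$-level
entanglement, $q=d-1$. In that case the full fidelity witness and the criteria of
Ref.~\cite{spengler} also tolerate only $O(1/d)$. For two parties, the criterion
of Ref.~\cite{morelli} needs all $d+1$ mutually unbiased bases to reach the true
threshold \cite{terhal}, and with two bases it gives about half of the possible
tolerance. Criteria for biased bases exist \cite{bavaresco,biased}, but we know of
none that approaches the threshold with a bounded number of settings.

In this work, we show that two settings lose asymptotically nothing when the
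certified dimension is large. Firstly, we compute the tolerance that unrestricted
measurements allow, which serves as our benchmark. Secondly, we treat $q=1$, where
the tolerance in the example of Ref.~\cite{li06} rises to $8/11$. We then prove
the main result, Eq.~(\ref{main}): two settings attain the benchmark as
$q\to\infty$, for each $N$ and uniformly in $d$. Finally, we remove the dependence
on $N$ with four settings. We borrow three ideas: restriction to a subspace of
levels \cite{doda}, inference of distant coherences from neighboring ones
\cite{martin,wyderka}, and the path method for Poincar\'e inequalities
\cite{diaconis}. The new element is a pair of interlocking partitions of the
levels, each of which resolves the populations that the other hides.

\textit{Criteria for the GME dimension in white noise.---} Let $N\geq2$ and
$1\leq q<d$. A setting consists of one orthonormal basis per party. A $k$-setting
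EW is a sum of $k$ operators, each diagonal in one setting. Let $\mathcal K_q$ be
the convex cone generated by the pure states whose Schmidt rank is at most $q$
across at least one bipartition. A state outside $\mathcal K_q$ has GME dimension
above $q$ \cite{spengler,cobucci}. For $q=1$ this is GME, and for $N=2$ it means
Schmidt number above $q$.

Write $\ket{\bar\jmath}=\ket{j}^{\otimes N}$,
$\ket{G}=\sum_{j=0}^{d-1}\ket{\bar\jmath}$, and $\Gamma=\ket{G}\bra{G}$. The noisy
GHZ state is
\begin{equation}
\rho=p\frac{\openone}{d^N}+(1-p)\frac{\Gamma}{d}\propto\openone+t\Gamma,\quad
p=\frac{d^{N-1}}{t+d^{N-1}}. \label{state}
\end{equation}
An EW with $\bra{G}\mathcal W\ket{G}<0$ detects $\rho$ exactly when $t$ exceeds
\begin{equation}
t_{\mathcal W}=\Tr\mathcal W\,/\,|\bra{G}\mathcal W\ket{G}|.
\end{equation}

We work on the first $m$ levels, with $q<m\leq d$, and call a computational basis
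state with all entries below $m$ a \emph{string}. Let $D$ project onto the
constant strings and $E$ onto the strings with exactly two distinct entries. With
$M=2^{N-1}-1$ the number of bipartitions, $\Tr E=Mm(m-1)$. Put $\Gamma_m=D\Gamma D$
and $\Lambda=D-\Gamma_m/m$, and consider
\begin{equation}
\mathcal W_*=q(D+E)-\Gamma_m=qE-(m-q)D+m\Lambda. \label{ideal}
\end{equation}
This operator is nonnegative on $\mathcal K_q$. Indeed, let $\psi$ have Schmidt
rank at most $q$ across $S|S^c$, and let $\ket{j,k}$ be the string with $j$ on $S$
and $k$ on $S^c$. The $m\times m$ matrix $\Psi_{jk}=\langle j,k|\psi\rangle$ has
rank at most $q$, so
$\langle\Gamma_m\rangle=|\Tr\Psi|^2\leq q\Tr\Psi^\dagger\Psi\leq q\langle D+E\rangle$.
Since $\bra{G}\mathcal W_*\ket{G}=-m(m-q)$, its threshold is
\begin{eqnarray}
t_*(m)&=&\frac{qM(m-1)+q-1}{m-q}\nonumber\\
&=&qM+\frac{(q-1)(qM+1)}{m-q}. \label{tstar}
\end{eqnarray}
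Conversely, $\rho\in\mathcal K_q$ for $t\leq t_*\equiv t_*(d)$ \cite{n1}, so no
measurement can go below $t_*$. This benchmark reduces to the known values for
$N=2$ \cite{terhal} and $q=1$ \cite{huber}. Our concern is how few settings
approach it. By Eq.~(\ref{state}), if $t_{\mathcal W}\leq(1+\epsilon)t_*$, then
both the tolerance $p$ and the critical visibility $1-p$ are within a factor
$1+\epsilon$ of the best possible.

Two estimates will be needed. The first line of Eq.~(\ref{tstar}), with
$M\geq2^{N-2}$ and $m-1\geq m/2$, gives
\begin{equation}
\frac{mq}{m-q}\leq2^{3-N}t_*(m). \label{aux}
\end{equation}
The second line, with $(q-1)(qM+1)\leq q^2M$, gives
\begin{equation}
t_*(m)\leq(1+1/q)\,t_*\quad\text{for }m=\min(d,q^2+q). \label{cut}
\end{equation}

Two mutually unbiased settings cannot approach the benchmark in general. Dephase
the GHZ state in either setting and mix the two results equally. This fully
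separable state reproduces both outcome distributions of $\rho$ at $p=1/2$.

We therefore use \emph{block settings}. Partition the first $m$ levels into
blocks, leaving the higher levels untouched. In a block
$\beta=\{j_0,\dots,j_{s-1}\}$, every party measures the Fourier basis
$s^{-1/2}\sum_le^{2\pi icl/s}\ket{j_l}$, $c=0,\dots,s-1$. Such a setting reveals
the block of every party. It also measures the projector $F_\beta$ onto the
outcomes with all parties in $\beta$ and $\sum_ic_i\neq0\pmod s$. In terms of the
cyclic shift $X_\beta$ on $\beta$,
\begin{equation}
F_\beta=\openone_\beta^{\otimes N}-\frac1s\sum_{n=0}^{s-1}(X_\beta^n)^{\otimes N}.
\end{equation}
Hence $F_\beta\ket{G}=0$ and $\Tr F_\beta=s^N-s^{N-1}$. For two levels
$e=\{j,k\}\subseteq\beta$, the vector $\ket{\Delta_e}=\ket{\bar\jmath}-\ket{\bar k}$
is fixed by $F_\beta$, so
\begin{equation}
\ket{\Delta_e}\bra{\Delta_e}\leq2F_\beta. \label{edge}
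\end{equation}

\textit{Detection of GME on two levels.---} The simplest case is $q=1$, where
$t_*=M$. Take $m=2$, and measure the computational basis and the block
$\beta=\{0,1\}$. Equation~(\ref{edge}) reads $\Lambda\leq F_\beta$, so
\begin{equation}
\mathcal W=E-D+2F_\beta\geq\mathcal W_*,\qquad t_{\mathcal W}=2M. \label{two}
\end{equation}
This is the EW of Ref.~\cite{toth}, confined to two levels. For $N=3$ and $d=4$ it
tolerates $p<8/11$, against $0.368$ in Ref.~\cite{li06} and $4/9$ from
Eq.~(\ref{old}). The benchmark is $16/19$.

The factor $2$ in Eq.~(\ref{two}) cannot be lowered by any number of real settings
\cite{n2}. For $N=2$ it cannot be lowered by \emph{any} two settings \cite{n3}.
Thus two settings can detect the entanglement of an isotropic state if and only if
its visibility exceeds $2/(d+2)$.

A third setting removes the factor for large $N$. With $\sigma_{x,y}$ acting on
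the levels $0$ and $1$, put
\begin{equation}
A_\pm=\bigotimes_{i=1}^N(\cos\varphi_i\,\sigma_x\pm\sin\varphi_i\,\sigma_y),\quad
\varphi_i=\frac{\pi}{2N}-\frac{\pi}{2}\delta_{i1}.
\end{equation}
The operator $A=(A_++A_-)/2$ maps a binary string $z$ of weight $|z|$ to its
complement, with amplitude
\begin{equation*}
a_z=\cos\sum_i(-1)^{z_i}\varphi_i=(-1)^{z_1}\sin\frac{\pi(N-2|z|)}{2N}.
\end{equation*}
Both constant strings have $a_z=1$, and complementary strings have equal $a_z$.
Summing over the $2M$ nonconstant strings, we get the three-setting EW
\begin{equation}
\mathcal W=\sum_z(1+|a_z|)\ket{z}\bra{z}-A\geq\mathcal W_*.
\end{equation}
The mean of $|N-2|z||$ over all strings is at most $\sqrt N$, and omitting the
constant strings lowers it. As $\bra{G}\mathcal W\ket{G}=-2$,
\begin{equation}
t_{\mathcal W}\leq\Big(1+\frac{\pi}{2\sqrt N}\Big)t_*.
\end{equation}
For qubits the tolerance thus tends to the optimal $1/2$, which the fidelity
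witness reaches with $N+1$ settings \cite{toolbox}. At $N=15$ it exceeds $0.41$,
whereas the optimized family of Ref.~\cite{zhao} gives $0.333$ with three
settings.

\textit{Two settings for arbitrary high-dimensional systems.---} For large $q$,
the trace of $\mathcal W_*$ is dominated by the population term $qE$. We can
therefore afford a crude upper bound on the coherence term $\Lambda$, provided
that one setting stays close to the computational basis.

Take any rooted tree whose vertices are the $m$ levels, with root $0$ and height
$h$. Let $n_e$ be the number of vertices below the edge $e$, so that
$\sum_en_e\leq hm$. For a vector $\psi$, put $x_j=\langle\bar\jmath|\psi\rangle$.
Then $\bra{\psi}\Lambda\ket{\psi}=\min_x\sum_j|x_j-x|^2$. Choosing $x=x_0$ and
applying the Cauchy-Schwarz inequality along each path to the root gives
\begin{equation*}
\bra{\psi}\Lambda\ket{\psi}\leq\sum_j|x_j-x_0|^2
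\leq h\sum_en_e|\langle\Delta_e|\psi\rangle|^2.
\end{equation*}
Suppose that every edge $e$ lies in a measured block $\beta(e)$ of size at most
$b$. By Eq.~(\ref{edge}),
\begin{equation}
\Lambda\leq L\equiv2h\sum_en_eF_{\beta(e)},\qquad\Tr L\leq2h^2mb^N, \label{L}
\end{equation}
and $L\ket{G}=0$.

We now fix an integer $b\geq2$ and define the two settings.

\emph{Setting I} cuts the $m$ levels into consecutive blocks $T_0,\dots,T_r$ of
size $b$, the last possibly shorter. Thus $r<m/b$. We call the first level of each
block its \emph{head}.

\emph{Setting II} has $r$ blocks of size two. For $n=1,\dots,r$, it pairs the head
of $T_n$ with the $n$th smallest level that is not a head. All other levels are
blocks of size one.

The partner of the head of $T_n$ lies in $T_{n'}$, where
$n'=\lfloor(n-1)/(b-1)\rfloor<n$. The pairs therefore link the $T_n$ into a
$(b-1)$-ary tree, filled generation by generation, with $T_0$ as generation $0$.
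As our tree on the levels, we take the pairs together with the edges from each
head to the other levels of its block $T_n$. A level in generation $g$ has depth
at most $2g+1$, and $L$ is measured by the two settings.

It remains to bound $E$ and $-D$. Setting II measures the projector $B$ onto the
strings that lie within one of its blocks. It also measures the projector
$\tilde E$ onto the strings that meet exactly two of its blocks. The difference
$J=B-D$ projects onto the nonconstant strings inside a pair. The two values of a
string counted by $E$ lie either in different blocks or in one pair, so
\begin{equation}
E\leq\tilde E+J,\qquad-D=-B+J. \label{pop}
\end{equation}
The populations in $J$ are bounded by setting I, because the two levels of a pair
lie in different blocks $T_n$ and $T_{n'}$. For each pair, take the projector onto
the strings that lie in $T_n\cup T_{n'}$ and meet both blocks. Let $\tilde J$ be
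the sum of these $r$ projectors. Then $J\leq\tilde J$.

Inserting these bounds and Eq.~(\ref{L}) into Eq.~(\ref{ideal}), we obtain the
two-setting EW
\begin{equation}
\mathcal W=q\tilde E-(m-q)B+m\tilde J+mL\;\geq\;\mathcal W_*. \label{W}
\end{equation}
The operators $\tilde E$, $\tilde J$, and $L$ annihilate $\ket{G}$, while
$\bra{G}B\ket{G}=m$. Hence $\bra{G}\mathcal W\ket{G}=-m(m-q)$, just as for
$\mathcal W_*$, and
\begin{equation}
t_{\mathcal W}\leq\frac{(q/m)\Tr\tilde E+\Tr\tilde J+\Tr L}{m-q}. \label{tW}
\end{equation}

We have $\Tr\tilde J\leq r(2b)^N\leq m2^Nb^{N-1}$. In $\Tr\tilde E$, two single
levels contribute $2M$, a single level and a pair at most $3^N$, and two pairs at
most $4^N$. Therefore
\begin{equation}
\Tr\tilde E\leq Mm(m-1)+m^2\Big(\frac{3^N}{b}+\frac{4^N}{2b^2}\Big). \label{trE}
\end{equation}
The first term contributes at most $t_*(m)$ to Eq.~(\ref{tW}). Applying
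Eq.~(\ref{aux}) to all the other terms yields
\begin{eqnarray}
\frac{t_{\mathcal W}}{t_*(m)}&\leq&1+8\bigg[\frac{(3/2)^N}{b}+\frac{2^{N-1}}{b^2}
\nonumber\\
&&\qquad\quad+\frac{b^{N-1}+2h^2(b/2)^N}{q}\bigg], \label{master}
\end{eqnarray}
for all $N\geq2$, $q<m\leq d$, and $b\geq2$.

Now choose $m=\min(d,q^2+q)$ and $b=\lceil y\rceil+1$, where $y=q^{1/(N+1)}$. A
complete generation $2N+2$ would hold $b(b-1)^{2N+2}\geq2q^2\geq m$ levels. There
is thus no later generation, and $h\leq4N+5$. Since $1\leq y\leq b\leq3y$, the
bracket in Eq.~(\ref{master}) is at most
\begin{equation*}
y^{-1}\big\{[1+2(4N+5)^2](3/2)^N+2^{N-1}+3^{N-1}\big\}.
\end{equation*}
Together with Eq.~(\ref{cut}), this proves our main result. \emph{There is an
absolute constant $c$ such that, for all $N\geq2$ and $1\leq q<d$, the two-setting
EW (\ref{W}) certifies a GME dimension above $q$ with}
\begin{equation}
t_*\leq t_{\mathcal W}\leq\big(1+c\,3^Nq^{-1/(N+1)}\big)\,t_*. \label{main}
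\end{equation}

For genuine $d$-level entanglement, $q=d-1$, the benchmark is $t_*=M(d-1)^2+d-2$.
By Eq.~(\ref{state}), the tolerance of $\mathcal W$ tends as $d\to\infty$ to $1/4$
for $N=3$, and to $1$ for every $N\geq4$. Both limits are optimal over all
measurements. The tolerance in Eq.~(\ref{old}) tends to zero instead.

For $N=2$ the convergence is faster. Here $\tilde E\leq E$, so the second term of
Eq.~(\ref{trE}) can be dropped, and with it the first two terms in the bracket of
Eq.~(\ref{master}). With $b=3$ we have $h=O(\log q)$. Two bases then certify
Schmidt number above $q$ down to the exact visibility $(qd-1)/(d^2-1)$
\cite{terhal}, up to a relative error $O(\log^2q/q)$.

The construction also helps at fixed $d$. For $b=2$ the tree is a path, and
Eq.~(\ref{master}) gives $t_{\mathcal W}=O(4^N)$. So for every $d\geq5$ and every
$q<d$, the tolerance tends to $1$ exponentially in $N$. As an example, take $N=6$,
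$d=m=10$, $q=9$, and $b=2$. There are four pairs and two single levels, and $h=9$.
Counting strings gives
\begin{eqnarray*}
&&\Tr\tilde E=62+8\cdot664+6\cdot3968,\qquad\Tr B=258,\\
&&\Tr\tilde J=4\cdot3968,\qquad\Tr L=2\cdot9\cdot45\cdot32.
\end{eqnarray*}
Hence $t_{\mathcal W}=68030$. Genuine ten-level entanglement is certified for
$p<0.595$, compared with $p<0.053$ from Eq.~(\ref{old}).

\textit{Four settings for any number of parties.---} The error in
Eq.~(\ref{main}) grows with $N$ because $\tilde E$ overcounts $E$ and the blocks
are large. Two further settings remove both causes. Take the binary tree in which
level $j$ has the children $2j+1$ and $2j+2$, so that $h\leq\log_2m$. Its degree
is at most three, so its edges split into three matchings. Each matching defines a
block setting with blocks of size at most two, and
$\Tr L\leq2^Nh^2m$. The computational basis, as the fourth setting, measures $E$
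and $D$ exactly. The EW
\begin{equation}
\mathcal W=qE-(m-q)D+mL\geq\mathcal W_*
\end{equation}
has $t_{\mathcal W}\leq t_*(m)+\Tr L/(m-q)$. With $m=\min(d,q^2+q)$,
Eqs.~(\ref{aux}) and (\ref{cut}) give
\begin{equation}
t_{\mathcal W}\leq\Big(1+\frac1q\Big)
\Big(1+\frac{8\log_2^2(q^2+q)}{q}\Big)t_*.
\end{equation}
Four settings are therefore optimal within an absolute constant factor for all
$N$, $d$, and $q$. The factor tends to $1$ as $q\to\infty$, uniformly in $N$ and
$d$.

\textit{Conclusion.---} Two local settings certify high GME dimensions of GHZ
states with asymptotically the same white-noise tolerance as unrestricted
measurements. The bound of $1/2$ obeyed by the earlier GHZ witnesses comes from
their use of unbiased bases. Some limit on the dimension is needed, since for
$q=1$ and $N=2$ two settings lose exactly a factor $2$ in $t$. Our witnesses are
valid for all states, with trusted measurements, but their tolerance is tuned to
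white noise. The constants are large and not optimized, and we claim no gain over
the numerical results of Ref.~\cite{cobucci} for $q\geq2$ in small systems. The
best rate in Eq.~(\ref{main}) remains open. So does the optimality of
Eq.~(\ref{two}) among complex settings for $N\geq3$.

\begin{thebibliography}{99}
\bibitem{n1} Take $m=d$. For each bipartition put
$E_S=\sum_{j\neq k}\ket{j,k}\bra{j,k}$, so that $E=\sum_SE_S$. Let $\Pi$ project
onto $q$ Fourier vectors of $\mathbb C^d$. Then $\Pi_{jj}=q/d$ and
$\sum_{j\neq k}|\Pi_{jk}|^2=q(d-q)/d$. The vector
$\sum_{jk}e^{i(\alpha_j-\alpha_k)}\Pi_{\pi(j)\pi(k)}\ket{j,k}$ has Schmidt rank
$q$. Averaged over uniform phases $\alpha_j$ and permutations $\pi$, its outer
product is $(q/d)^2\Gamma+q(d-q)E_S/[d^2(d-1)]$. Thus
$E_S+q(d-1)\Gamma/(d-q)\in\mathcal K_q$. Averaging the GHZ states on all subsets
of $q$ levels gives $D+(q-1)\Gamma/(d-q)\in\mathcal K_q$, as in
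Ref.~\cite{cobucci}. Adding these $M+1$ operators and the fully separable
$\openone-D-E$ gives $\openone+t_*\Gamma\in\mathcal K_q$. Smaller $t$ follow by
adding a multiple of $\openone$.
\bibitem{n2} Take $m=d$ and independent uniform signs $\xi_j$. The product vector
$\sum_{jk}\xi_j\xi_k\ket{j,k}$ has mean outer product
$\Gamma+\Gamma^{T_S}+E_S-D$, where $T_S$ is the partial transpose on $S$. Add $D$,
sum over the bipartitions, and add $\openone-E$. This shows that
$\openone+M\Gamma+\sum_S\Gamma^{T_S}\in\mathcal K_1$. Real product projectors are
invariant under $T_S$. In every real setting, this operator therefore has the same
statistics as $\openone+2M\Gamma$.
\bibitem{n3} Let $P$ dephase the first party in its basis $\{e_a\}$ of the first
setting. Let $Q$ dephase the second party in its basis of the second setting.
These maps commute and are self-adjoint, and $(1-P)(1-Q)$ annihilates the outcome
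projectors of both settings. Hence $\sigma=\openone+2(P+Q-PQ)(\Gamma)$ has the
same statistics as $\openone+2\Gamma$. It suffices to show that $\sigma$ is
separable. It is the sum of $\openone/2+2P(\Gamma)-PQ(\Gamma)$ and the same
expression with $P$ and $Q$ exchanged, so by symmetry we treat only the first.
This equals $\sum_a\ket{e_a}\bra{e_a}\otimes R_a$. In the basis of $Q$, each $R_a$
has the form $R=\openone/2+2\ket{u}\bra{u}-\mathrm{diag}(|u_l|^2)$, with the unit
vector $u=e_a^*$. We show that $R\geq0$. Let $w=|u_1|^2$ be the largest weight.
The case $w\leq1/2$ is clear. Otherwise put $\delta=w-1/2$, so that
$1/2-|u_l|^2\geq\delta$ for $l>1$. For any vector $x$, let
$Y=2|\langle u|x\rangle|^2+\delta\sum_{l>1}|x_l|^2$. The Cauchy-Schwarz inequality
applied to $u_1^*x_1=\langle u|x\rangle-\sum_{l>1}u_l^*x_l$ gives
$w|x_1|^2\leq[1/2+(1-w)/\delta]Y$. Since $\delta/2+1-w\leq w$, it follows that
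$\delta|x_1|^2\leq Y$. Thus $\bra{x}R\ket{x}\geq Y-\delta|x_1|^2\geq0$.
\end{thebibliography}

\end{document}
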